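\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ep}{\hfill$\Box$}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\title{{\small\bf LARGE SYSTEMS OF RANK-BASED DIFFUSIONS WITH MEASURABLE COEFFICIENTS: SHARP AND TIME-UNIFORM LAWS OF LARGE NUMBERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a law of large numbers for diffusions interacting through their ranks, assuming only that the drifts and variances, as functions of the rank, converge weakly in $L^1$. The initial distribution is arbitrary and the limiting porous medium equation may be fully degenerate. For bounded measurable coefficients with a non-degenerate limit we obtain the optimal Wasserstein rate $N^{-1/2}$. Under a stability condition on the drift this rate holds uniformly in time for the centered system. In particular, the stationary particle configuration converges to the travelling wave at the rate $N^{-1/2}$, without the skew-symmetry condition that makes its law explicit.
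\end{abstract}

\section{Introduction}

This article is concerned with the limit $N\to\infty$ of the systems
\begin{equation}\label{pas}
dX_i(t)=\mu_N(F_{\gamma_N(t)}(X_i(t)))\,dt+\sigma_N(F_{\gamma_N(t)}(X_i(t)))\,dB_i(t),\quad 1\le i\le N.
\end{equation}
Here $\gamma_N(t)=\frac1N\sum_i\delta_{X_i(t)}$, $F_\alpha$ denotes the distribution function of a measure $\alpha$, and the $B_i$ are standard Brownian motions, independent of each other and of the initial positions. The functions $\mu_N$ and $\sigma_N>0$ are constant on each cell $(\frac{k-1}N,\frac kN]$, so that their values there are the coefficients of the particle of rank $k$. By \cite{bp} there is a weak solution, unique in law. Given functions $\mu,\sigma$ on $[0,1]$, the two usual choices are the \emph{point values} $\mu(k/N)$, $\sigma(k/N)$ and the \emph{cell averages}, for which $\mu_N$ and $\sigma_N^2$ are the averages of $\mu$ and $\sigma^2$ over each cell. The expected limit of $F_{\gamma_N(t)}$ solves the generalized porous medium equation with convection
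\begin{equation}\label{pme}
\partial_t w=\partial_x^2\Sigma(w)-\partial_x\Theta(w),\qquad \Sigma(u)=\frac12\int_0^u\sigma^2,\quad \Theta(u)=\int_0^u\mu.
\end{equation}
Thus (\ref{pas}) provides a particle method for (\ref{pme}), see \cite{bt,jo1}. It is also a standard model for logarithmic capitalizations in an equity market, see \cite{bf,ip,jr2}.

Shkolnikov \cite[Theorem 1.2]{sh} proved the law of large numbers for systems started with stationary gaps. He assumed that $\mu$ is affine and decreasing, that $\sigma^2$ is affine, and that the limiting dynamics preserves absolute continuity, and he conjectured that the particle method converges more generally. Jourdain and Reygner \cite{jr} proved convergence for continuous $\mu,\sigma$, strictly increasing $\Sigma$ and i.i.d.\ initial positions with a first moment. Constant $\sigma_N\to0$ is treated in \cite{jo2}. Large deviations \cite{dsvz} and common noise \cite{sy} have been studied for non-degenerate coefficients which are at least continuous.

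Rates of convergence are known in two situations. For constant $\sigma$, Bencheikh and Jourdain \cite{bj} obtain the Wasserstein rate $N^{-1/2}$ at fixed times with a continuous $\mu$ (see also \cite{bt,jm}). For non-constant $\sigma>0$, Kolli and Shkolnikov \cite{ks} obtain the rate $N^{-1/2}$ when $\mu,\sigma$ have H\"older continuous derivatives and the initial positions are i.i.d.\ with a bounded density and a moment of order larger than two. The constants in these estimates depend on the time horizon. Reygner \cite{re1} proved, without a rate, that the stationary distributions converge when $\sigma$ is constant and $\mu$ is continuous and decreasing. Both \cite{sh} and \cite{re1} rely on the explicit form of the stationary distribution, which is in general unavailable if $\sigma^2$ is not affine (see the survey \cite{re2}). Our arguments use neither this form nor continuity of the coefficients.

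We fix some notation. Let $M_1(\rr)$ be the space of probability measures on $\rr$ with the bounded Lipschitz metric $d$. For $\alpha\in M_1(\rr)$ we write $(\alpha,f)=\int f\,d\alpha$, $q_\alpha$ for the quantile function and $\alpha^\circ$ for the translate of $\alpha$ with mean zero. With $\jb x=\sqrt{1+x^2}$ we set
\[
m_p(\alpha)=\int\jb x^p\,\alpha(dx),\qquad D_r(\alpha,\beta)=\int\jb x^r|F_\alpha(x)-F_\beta(x)|\,dx,\qquad \W=D_0 .
\]
These quantities are lower semicontinuous under weak convergence, and $\W\ge d$ is the Wasserstein distance of order one. A \emph{weak solution} is a path $\xi\in C([0,\infty),M_1(\rr))$ such that $w(t,\cdot)=F_{\xi(t)}$ satisfies
\begin{equation}\label{weak}
\int g\,(w(t,\cdot)-w(0,\cdot))\,dx=\int_0^t\!\!\int \big(g''\,\Sigma(w)+g'\,\Theta(w)\big)\,dx\,ds
\end{equation}
for all $t\ge0$ and $g\in C_c^\infty(\rr)$. By Fubini's Theorem, with $f'=-g$, this is the same as
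\begin{equation}\label{mcv}
(\xi(t),f)-(\xi(0),f)=\int_0^t\!\!\int_0^1\Big(\mu(u)f'(q_{\xi(s)}(u))+\frac{\sigma(u)^2}2f''(q_{\xi(s)}(u))\Big)\,du\,ds .
\end{equation}
For $0\le\epsilon\le1\le K$ let $\A(\epsilon,K)$ be the set of measurable pairs $(\mu,\sigma)$ with $|\mu|\le K$, $\sigma\ge0$ and $\epsilon\le\sigma^2/2\le K$. A pair is \emph{elliptic} if it belongs to some $\A(\epsilon,K)$ with $\epsilon>0$. We write $\|\cdot\|_p$ for the norm of $L^p([0,1])$, define $\Theta_N,\Sigma_N$ from $\mu_N,\sigma_N$ as in (\ref{pme}), and put
\[
\eta_N=\frac1N+\max_{0\le k\le N}\big(|\Theta_N-\Theta|+|\Sigma_N-\Sigma|\big)\Big(\frac kN\Big).
\]
Note that $\eta_N=1/N$ for cell averages, and $\eta_N=O(1/N)$ for point values of functions of bounded variation.

The following three theorems are our main results.

\begin{theorem}\label{T1}
Let $\lambda\in M_1(\rr)$ be arbitrary.

(a) For every elliptic pair there is exactly one weak solution $t\mapsto P_t\lambda$ starting from $\lambda$. The definition of $P_t\lambda$ extends uniquely to all $\mu\in L^1$ and $0\le\sigma\in L^2$ in such a way that, for any two pairs,
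\begin{equation}\label{cont}
\W(P_t\lambda,\tilde P_t\lambda)\le t\|\mu-\tilde\mu\|_1+2\sqrt t\,\|\sigma-\tilde\sigma\|_2 .
\end{equation}
The extension is again a weak solution.

(b) If $\mu_N\to\mu$ and $\sigma_N^2\to\sigma^2$ weakly in $L^1$, and $\gamma_N(0)\to\lambda$ in probability, then for every $T>0$ we have $\sup_{t\le T}d(\gamma_N(t),P_t\lambda)\to0$ in probability.

(c) Conversely, let $(\mu_N)$ and $(\sigma_N^2)$ be uniformly integrable. Suppose that for each $\lambda$ supported on $\{0,1\}$ the processes $\gamma_N$ converge in law for some choice of $\gamma_N(0)\to\lambda$. Then $\mu_N$ and $\sigma_N^2$ converge weakly in $L^1$.
\end{theorem}

Degenerate equations can have several weak solutions. By (\ref{cont}), $P_t\lambda$ is the one selected by vanishing viscosity.

\begin{theorem}\label{T2}
Let $(\mu_N,\sigma_N)\in\A(0,K)$, $T>0$, $p>1$, $m_1(\lambda)<\infty$ and $M=\ev\, m_p(\gamma_N(0))$.

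(a) If $(\mu,\sigma)\in\A(\epsilon,K)$ with $\epsilon>0$, then with $C=C(K,p,T)$
\[
\ev\sup_{t\le T}\W(\gamma_N(t),P_t\lambda)\le\ev\,\W(\gamma_N(0),\lambda)+C\epsilon^{-7/4}\eta_N^{1/2}M^{1/2}.
\]

(b) If only $(\mu,\sigma)\in\A(0,K)$, the same holds with $\eta_N^{1/9}$ in place of $\epsilon^{-7/4}\eta_N^{1/2}$.

(c) Let $\mu(u)$ and $\sigma(u)$ be Lipschitz functions of $u^\theta$ for some $\theta\in(0,1]$, with $\sigma>0$ on $(0,1]$, and let $\mu_N,\sigma_N$ be their point values. If $\lambda$ has a moment of order larger than two, then with $C$ independent of $N$
\[
\sup_{t\le T}\ev\,\W(\gamma_N(t),P_t\lambda)\le\ev\,\W(\gamma_N(0),\lambda)+CN^{-1/2}.
\]
\end{theorem}

Part (c) covers the classical porous medium equation $\Sigma(u)=u^m$ for every $m>1$. For the long time behaviour we assume that, for some $\kappa\in(0,\frac12)$,
\begin{gather}
\Theta(u)-u\Theta(1)\ge\kappa\min(u,1-u),\quad u\in[0,1],\label{S1}\\
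\mu-\Theta(1)\ge\kappa\ \text{ on }(0,\kappa),\qquad \mu-\Theta(1)\le-\kappa\ \text{ on }(1-\kappa,1).\label{S2}
\end{gather}
This holds for every bounded non-increasing $\mu$ which is not a.e.\ constant, but monotonicity is not required. Let $\lambda^\infty$ be the travelling wave profile (cf.\ \cite{jr}), given by
\begin{equation}\label{wave}
q_{\lambda^\infty}(u)=\int_{1/2}^u\frac{\sigma(v)^2}{2(\Theta(v)-v\Theta(1))}\,dv .
\end{equation}
If $\Theta_N$ satisfies (\ref{S1}) at the points $k/N$, the process of gaps between consecutive particles has a unique invariant distribution, see \cite{ip,re2}.

\begin{theorem}\label{T3}
Let $(\mu,\sigma)\in\A(\epsilon,K)$, $\epsilon>0$, satisfy (\ref{S1}) and (\ref{S2}). Let $(\mu_N,\sigma_N)\in\A(0,K)$ be such that $\Theta_N$ satisfies (\ref{S1}) at the points $k/N$.

(a) For $p>4$ and $m_1(\lambda)<\infty$ we have, with $C=C(\epsilon,K,\kappa,p)$,
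\[
\sup_{t\ge0}\ev\,\W\big(\gamma_N(t)^\circ,(P_t\lambda)^\circ\big)\le\ev\,\W(\gamma_N(0)^\circ,\lambda^\circ)+C\eta_N^{1/2}\,\ev\, m_p(\gamma_N(0)^\circ).
\]

(b) If the initial gaps have their invariant distribution, then with $C=C(\epsilon,K,\kappa)$
\[
\ev\,\W\big(\gamma_N(0)^\circ,(\lambda^\infty)^\circ\big)\le C\eta_N^{1/2}.
\]
\end{theorem}

{\bf Remark 1.4.} Take point values of a bounded non-increasing $\mu$, not a.e.\ constant, and of a Riemann integrable $\sigma$ bounded away from zero. Then $\eta_N\to0$. The functions $\Theta_N$ are concave, so they satisfy (\ref{S1}) with a common $\kappa$ for large $N$. Start with stationary gaps and the median particle at the origin, as in \cite{sh}. Since (\ref{wave}) is continuous, Theorem \ref{T3}(b) gives $\gamma_N(0)\to\lambda^\infty$ in probability. By Theorem \ref{T1} and Proposition \ref{decay} below, $\gamma_N(t)$ converges to the translate of $\lambda^\infty$ by $\Theta(1)t$. For affine $\mu$ and $\sigma^2$ this is the law of large numbers of \cite{sh}, without the hypothesis on absolute continuity.

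{\bf Remark 1.5.} The order $N^{-1/2}$ cannot be improved. If all particles start at $0$, the mean of $\gamma_N(t)$ is Gaussian with variance $2\Sigma_N(1)t/N$, and the mean is $1$-Lipschitz for $\W$. In Theorem \ref{T3}(b) take cell averages and a constant $\sigma$. By \cite{pp}, the $1$-Lipschitz functional $\int F_\alpha(1-F_\alpha)\,dx$ of $\alpha=\gamma_N(0)^\circ$ is then a sum of $N-1$ independent exponential variables with means of order $1/N$, so it fluctuates on the scale $N^{-1/2}$. We do not claim that the exponent $1/9$ in Theorem \ref{T2}(b) is optimal. Nor do we address trajectories of individual particles, as \cite{bj,ks} do under their stronger assumptions.

For equity markets the theorems allow growth rates and volatilities which jump between classes of firms, such as small and large capitalizations. If the market is stable, Theorem \ref{T3} shows that (\ref{pme}) describes the centered logarithmic capitalizations with an error of order $N^{-1/2}$ over any horizon. In particular, for their empirical measure the limits of a large market and of a long time commute, which was shown in \cite{re1} for constant volatility.

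The paper is organized as follows. Section 2 proves Theorem \ref{T1} from two tools. One is the contraction property of the ordered particles, taken from \cite{ta,jo1,jr}. The other is an energy inequality in a weighted $H^{-1}$ norm at an arbitrary spatial scale. Such norms are classical for (\ref{pme}) and in hydrodynamic limits, see \cite{bc,fs}. The energy inequality controls the error only on average in time. In section 3 we turn it into a bound at a fixed time by restarting the equation at random times which accumulate geometrically, and deduce Theorem \ref{T2}. Section 4 proves Theorem \ref{T3} by showing that the equation forgets each error at a summable rate. Adding up short-time errors along the limiting flow is the familiar consistency and stability scheme, see e.g.\ \cite{mmw}.

\section{Proof of Theorem 1.1}

We first recall the dynamics of the ordered particles $Y_1\le\dots\le Y_N$ (cf.\ \cite{jo1,jr}). Suppose that $dX_i=b_i\,dt+s_i\,dB_i$ with bounded progressively measurable coefficients and $s_i$ bounded away from zero. By the occupation time formula, ties occur on a set of times of measure zero. The sum $Y_1+\dots+Y_k$ is the minimum of all sums of $k$ distinct particles, so repeated use of Tanaka's formula gives
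\begin{equation}\label{ord}
dY_k=b_{(k)}\,dt+s_{(k)}\,dW_k+d\Lambda_{k-1}-d\Lambda_k .
\end{equation}
Here $b_{(k)},s_{(k)}$ are the coefficients of the particle of rank $k$, and $W$ is a standard Brownian motion in $\rr^N$ by L\'evy's theorem. Moreover, $\Lambda_0=\Lambda_N=0$, and $\Lambda_k$ is continuous, non-decreasing and grows only when $Y_k=Y_{k+1}$. For two such processes and a convex $\phi\in C^1(\rr)$,
\begin{equation}\label{mon}
\sum_k\phi'(Y_k-\tilde Y_k)\,d(\Lambda_{k-1}-\Lambda_k-\tilde\Lambda_{k-1}+\tilde\Lambda_k)\le0 .
\end{equation}
Indeed, the coefficient of $d\Lambda_k$ is $\phi'(Y_{k+1}-\tilde Y_{k+1})-\phi'(Y_k-\tilde Y_k)$, which is non-positive when $Y_k=Y_{k+1}$. The terms $d\tilde\Lambda_k$ are symmetric.

For the system (\ref{pas}) the coefficients in (\ref{ord}) are the constants $\mu_N(k/N)$, $\sigma_N(k/N)$, and (\ref{ord}) is a Skorokhod problem with normal reflection in a convex cone. By \cite{ta} it has a unique solution for every continuous path $W$, and the solution depends continuously on the data. Hence $Y$ is a Markov process, and we may drive different systems by the same $W$. We put $|y|_p=(\frac1N\sum_k|y_k|^p)^{1/p}$, so that $\W(\gamma_N,\tilde\gamma_N)=|Y-\tilde Y|_1$.

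\begin{prop}\label{coup}
Consider two systems (\ref{pas}) of $N$ particles driven by the same $W$.

(a) If their coefficients agree, then $|Y(t)-\tilde Y(t)|_p$ is non-increasing for every $p\ge1$.

(b) If $Y(0)=\tilde Y(0)$, then
\[
\ev\sup_{t\le T}|Y(t)-\tilde Y(t)|_1\le T\|\mu_N-\tilde\mu_N\|_1+2\sqrt T\,\|\sigma_N-\tilde\sigma_N\|_2.
\]

(c) If $Y(0)$ is deterministic, $\sigma_N^2\le2K$ and $m_1(\beta)<\infty$, then $\Phi=\W(\gamma_N(t),\beta)$ satisfies $\ev|\Phi-\ev\Phi|^4\le C(Kt/N)^2$ with a universal $C$.
\end{prop}

{\it Proof.} Part (a) follows from (\ref{mon}) with $\phi(x)=|x|^p$, smoothed if $p=1$. In the same way, if the unreflected parts of two solutions with equal initial values differ by an absolutely continuous path $h$, then
\begin{equation}\label{shift}
|Y(t)-\tilde Y(t)|_1\le\int_0^t|\dot h(s)|_1\,ds .
\end{equation}
So for (b) it remains to treat $\mu_N=\tilde\mu_N$. Let $\rho=\|\sigma_N-\tilde\sigma_N\|_2$. It\^o's formula and (\ref{mon}) give $|Y(t)-\tilde Y(t)|_2^2\le\rho^2t+S(t)$, where $S$ is a martingale with $d[S]\le4\rho^2|Y-\tilde Y|_2^2\,dt$. Hence $\ev|Y(t)-\tilde Y(t)|_2^2\le\rho^2t$ and $\ev S(T)^2\le2\rho^4T^2$. Doob's inequality yields $\ev\sup_{t\le T}|Y-\tilde Y|_2^2\le(1+2\sqrt2)\rho^2T\le4\rho^2T$.

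For (c) we follow the idea of \cite{ps} to derive concentration from the reflection map. By (\ref{shift}), adding a path $h$ to $W$ changes the continuous functional $\Phi$ by at most $L(\int_0^t\sum_k\dot h_k^2)^{1/2}$, where $L^2=2Kt/N$. Gaussian concentration \cite[section 4.5]{bo} gives $\pp(|\Phi-\ev\Phi|\ge z)\le2e^{-z^2/(2L^2)}$. \ep

We turn to the energy inequality. Fix $p\in\rr$ and $\ell\in(0,1]$, and set
\[
\psi(x)=\jb x^{p/2},\qquad \|f\|=\|\psi f\|_{L^2(\rr)},\qquad \zeta(x)=\ell^{-1}e^{-x/\ell}\,1_{\{x>0\}} .
\]
Since $\zeta+\ell\zeta'=\delta_0$ and $\psi(x+y)\le C\psi(x)\jb y^{|p|/2}$, we have
\begin{equation}\label{ker}
\zeta*f'=\frac{f-\zeta*f}\ell,\qquad\|\zeta*f\|\le C\|f\|,\qquad\int\psi^2\,(\zeta*\alpha)\,dx\le Cm_p(\alpha),
\end{equation}
with $C$ depending only on $p$. We write $\jb{\cdot,\cdot}$ for the pairing of $H^1(\rr)$ and $H^{-1}(\rr)$.

\begin{prop}\label{energy}
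Let $(\mu,\sigma)\in\A(\epsilon,K)$, $(\tilde\mu,\tilde\sigma)\in\A(0,K)$ and $0<\ell^2\le\epsilon$. Let $\alpha,\beta\in M_1(\rr)$ and $G=F_\alpha-F_\beta$, with $m_p(\alpha)$ and $\|G\|$ finite. Suppose that $|\tilde\Sigma-\Sigma|$ and $|\tilde\Theta-\Theta|$ are at most $\delta$ on the range of $F_\alpha$. Put $v=\zeta*G$ and
\[
\Gamma=\zeta*\Big[\big(\tilde\Sigma(F_\alpha)-\Sigma(F_\beta)\big)''-\big(\tilde\Theta(F_\alpha)-\Theta(F_\beta)\big)'\Big].
\]
Then $\|\psi v\|_{H^1}^2+\|\psi\Gamma\|_{H^{-1}}^2\le C(K,p,\ell)(\|G\|^2+\delta m_p(\alpha))$ and, with $C=C(K,p)$,
\begin{equation}\label{en}
2\jb{\psi v,\psi\Gamma}\le-\frac\epsilon{\ell^2}\|G\|^2+\frac C{\ell^2}\|v\|^2+\frac{C\delta}{\epsilon\ell}\,m_p(\alpha).
\end{equation}
\end{prop}

{\it Proof.} Let $H=\Sigma(F_\alpha)-\Sigma(F_\beta)$, $J=\Theta(F_\alpha)-\Theta(F_\beta)$ and $Q=\int\psi^2GH\,dx$. The bounds on $\mu$ and $\sigma$ give
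\begin{equation}\label{Q}
\epsilon\|G\|^2\le Q,\qquad\|H\|^2\le KQ,\qquad\|J\|\le K\|G\|\le K\sqrt Q/\ell .
\end{equation}
Let $e_1=\zeta*((\tilde\Sigma-\Sigma)(F_\alpha))'$ and $e_2=\zeta*((\tilde\Theta-\Theta)(F_\alpha))'$. By (\ref{ker}), $|e_i|\le2\delta/\ell$. Also $|e_i|\le2K\,\zeta*\alpha$, because $\tilde\Sigma-\Sigma$ and $\tilde\Theta-\Theta$ are $2K$-Lipschitz. Multiplying the two bounds we get $\|e_i\|^2\le C\delta m_p(\alpha)/\ell$. Again by (\ref{ker}),
\[
v'=\frac{G-v}\ell,\qquad \Gamma=\Big(\frac H\ell+e_1\Big)'-\frac{H-\zeta*H}{\ell^2}-\frac{J-\zeta*J}\ell-e_2 .
\]
Since $|\psi'|\le C\psi$, this proves the first claim. Integrating the first term of $\Gamma$ by parts, we obtain
\[
\jb{\psi v,\psi\Gamma}\le-\frac Q{\ell^2}+\frac{\|G\|\,\|e_1\|}\ell+\frac{C\|v\|}\ell\Big(\frac{\|H\|}\ell+\|J\|+\|e_1\|+\|e_2\|\Big).
\]
By (\ref{Q}) and Young's inequality the right-hand side is at most
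\[
-\frac Q{2\ell^2}+\frac C{\ell^2}\|v\|^2+\frac C\epsilon\big(\|e_1\|^2+\|e_2\|^2\big),
\]
and (\ref{en}) follows. \ep

We will combine (\ref{en}) with It\^o's formula for the square of a norm \cite[Theorem 4.2.5]{lr}, in the following form. Let $z(t)=\int_0^tf\,ds+\sum_i\int_0^tg_i\,dB_i$, where $z,f,g_i$ are progressively measurable and square integrable in time and probability, with values in $H^1,H^{-1},L^2$, respectively. Then
\begin{equation}\label{ito}
\ev\|z(t)\|_{L^2}^2=\ev\int_0^t\Big(2\jb{z,f}+\sum_i\|g_i\|_{L^2}^2\Big)\,ds .
\end{equation}
We call a measure \emph{smooth} if it is the convolution of a probability measure having a first moment with a probability density in $C_c^\infty(\rr)$.

\begin{prop}\label{pde}
Let $(\mu,\sigma)\in\A(\epsilon,K)$ with $\epsilon>0$.

(a) For each $\lambda\in M_1(\rr)$ there is a unique weak solution $P_t\lambda$ starting from $\lambda$. If smooth pairs $(\mu^n,\sigma^n)\in\A(\epsilon,K)$ converge to $(\mu,\sigma)$ in $L^1$ and smooth measures $\lambda^n$ converge to $\lambda$, then $P^n_t\lambda^n\to P_t\lambda$ locally uniformly in $t$.

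(b) For $\alpha,\beta$ with first moments, $\W(P_t\alpha,P_t\beta)\le\W(\alpha,\beta)$. Moreover, for $t\le T$ and $r\ge0$, with $C=C(K,r,T)$,
\[
\W(P_t\alpha,\alpha)\le C\sqrt t,\qquad m_r(P_t\alpha)\le Cm_r(\alpha),\qquad D_r(P_t\alpha,P_t\beta)\le CD_r(\alpha,\beta).
\]
\end{prop}

{\it Proof.} 1) Given two weak solutions starting from $\lambda$, apply Proposition \ref{energy} to them at each time, with $p=-2$, $\ell^2=\epsilon$, equal coefficients and $\delta=0$. By (\ref{weak}), $v(t)=\int_0^t\Gamma\,ds$. Now (\ref{ito}), (\ref{en}) and Gronwall's lemma give $v=0$, hence $G=v+\ell v'=0$. This proves uniqueness.

2) Suppose that the coefficients and the initial measure are smooth. Then there is a weak solution whose distribution function $w$ lies in a parabolic H\"older space of order larger than three on every strip $[0,T]\times\rr$. This is the regularity lemma of \cite{jr}, which rests on \cite[Theorem V.8.1]{ls}.

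We use the following classical fact \cite[chapters 1 and 2]{fr}. Let $a\ge\epsilon$ and $b$ be bounded and H\"older continuous together with two spatial derivatives. Then a bounded classical solution of $\partial_tG=\partial_x^2(aG)-\partial_x(bG)$ with integrable initial value is given by
\begin{equation}\label{rep}
G(t,x)\,dx=\int G(0,y)\,\pp(Z^y(t)\in dx)\,dy,
\end{equation}
where $Z^y$ is the diffusion with generator $a\partial_x^2+b\partial_x$ started at $y$ at time $0$.

First take $G=\partial_xw$, $a=\sigma(w)^2/2$ and $b=\mu(w)$. We see that the solution is the law of a diffusion with coefficients $\mu(w),\sigma(w)$. These are bounded, which gives the bounds on $\W(P_t\alpha,\alpha)$ and $m_r(P_t\alpha)$. Next take the difference $G=w-\tilde w$ of two solutions, with
\begin{equation}\label{ab}
a=\frac12\int_0^1\sigma(\tilde w+\vartheta G)^2\,d\vartheta\in[\epsilon,K],\qquad b=\int_0^1\mu(\tilde w+\vartheta G)\,d\vartheta\in[-K,K].
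\end{equation}
Then $\int\jb x^r|G(t,x)|\,dx\le\int|G(0,y)|\,\ev\jb{Z^y(t)}^r\,dy$, which gives the two remaining bounds.

3) By the diffusion representation, the paths $P^n_\cdot\lambda^n$ in (a) are equicontinuous and take values in a tight set on bounded time intervals. Weak convergence implies a.e.\ convergence of distribution functions, so every limit point satisfies (\ref{weak}). Together with step 1 this proves (a). Part (b) follows by mollifying $\alpha$ and $\beta$ with the same kernel and using lower semicontinuity. \ep

By uniqueness, $P_t$ is a semigroup and commutes with translations.

{\it Proof of Theorem \ref{T1}.} 1) We first prove (b) when $(\mu,\sigma)$ is elliptic and all $(\mu_N,\sigma_N)$ lie in one class $\A(0,K)$. We have $d(\gamma_N(t),\gamma_N(s))\le\frac1N\sum_i|X_i(t)-X_i(s)|$, and the coefficients are bounded. So the expected modulus of continuity of $\gamma_N$ on $[0,T]$ tends to zero uniformly in $N$. Moreover,
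\[
\ev\sup_{t\le T}\gamma_N(t)(|x|>2R)\le\ev\,\gamma_N(0)(|x|>R)+C/R .
\]
Hence the laws of $\gamma_N$ on $C([0,T],M_1(\rr))$ are tight. By It\^o's formula and the equivalence of (\ref{weak}) and (\ref{mcv}), the function $F=F_{\gamma_N(t)}$ satisfies
\begin{equation}\label{spde}
dF=\big(\Sigma_N(F)''-\Theta_N(F)'\big)\,dt-\frac1N\sum_i\sigma_N(F(X_i))\,\delta_{X_i}\,dB_i
\end{equation}
in the sense of distributions. Tested against $g\in C_c^\infty(\rr)$, the martingale term has variance $O(1/N)$. Also $\Sigma_N\to\Sigma$ and $\Theta_N\to\Theta$ uniformly. The difference of the two sides of (\ref{weak}) is a bounded continuous functional of $\xi$, so every limit point is concentrated on weak solutions starting from $\lambda$. Proposition \ref{pde}, whose uniqueness proof applies on $[0,T]$, identifies the limit.

2) Apply step 1 to the cell averages of two elliptic pairs, with the same deterministic $\gamma_N(0)\to\lambda$. Passing to cell averages increases neither $\|\mu-\tilde\mu\|_1$ nor $\|\sigma-\tilde\sigma\|_2$, the latter by the triangle inequality in $L^2$ of each cell. Proposition \ref{coup}(b) and lower semicontinuity therefore give (\ref{cont}) for elliptic pairs. These are dense among all pairs, and $C([0,T],M_1(\rr))$ is complete. So $P_t\lambda$ extends uniquely, and both (\ref{cont}) and (\ref{weak}) pass to the limit. This proves (a).

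3) Now consider (b) in general. For $L\in\nn$ let $\mu_N^L$ be the truncation of $\mu_N$ at $\pm L$, and let $(\sigma_N^L)^2=\min(\sigma_N^2,L)+1/L$. Weakly convergent sequences in $L^1$ are uniformly integrable, so
\[
\rho_L=\sup_N\big(\|\mu_N^L-\mu_N\|_1+\|(\sigma_N^L)^2-\sigma_N^2\|_1\big)\to0\quad\text{as }L\to\infty .
\]
Every subsequence has a further one along which, for each $L$, the functions $\mu_N^L$ and $(\sigma_N^L)^2$ converge weakly. The limits $\mu^L$, $(\sigma^L)^2$ define an elliptic pair and lie within $\rho_L$ of $\mu$, $\sigma^2$ in $L^1$. Step 1 applies to the truncated systems. Since $\|\sigma-\tilde\sigma\|_2^2\le\|\sigma^2-\tilde\sigma^2\|_1$, Proposition \ref{coup}(b) and (\ref{cont}) give, along this subsequence,
\[
\limsup_N\ev\sup_{t\le T}d(\gamma_N(t),P_t\lambda)\le2T\rho_L+4\sqrt{T\rho_L}.
\]
Letting $L\to\infty$ proves (b).

4) In (c), the sequence $(\mu_N,\sigma_N^2)$ is weakly relatively compact by the Dunford--Pettis theorem. By (b), all its limit points produce the same path $P_t\lambda$ for $\lambda=u\delta_0+(1-u)\delta_1$. For $f\in C_c^\infty((-1,1))$, equation (\ref{mcv}) shows that the derivative of $(P_t\lambda,f)$ at $t=0$ is $\Theta(u)f'(0)+\Sigma(u)f''(0)$. So these paths determine $\Theta$ and $\Sigma$, and the limit point is unique. \ep

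\section{Proof of Theorem 1.2}

If $(\mu_N,\sigma_N)\in\A(0,K)$ and $p\ge1$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{mom}
\ev\sup_{t\le T}m_p(\gamma_N(t))\le C(K,p,T)\,\ev\, m_p(\gamma_N(0)).
\end{equation}
The main step towards Theorem \ref{T2} is the following short-time estimate. The case $r>0$ will be needed in section 4.

\begin{prop}\label{short}
Let $(\mu,\sigma)\in\A(\epsilon,K)$, $(\mu_N,\sigma_N)\in\A(0,K)$, $r\ge0$ and $p>2r+1$. For deterministic initial positions and $0<t\le\epsilon$ we have, with $C=C(K,p,r)$,
\[
\ev\big[D_r(\gamma_N(t),P_t\gamma_N(0))^2\big]\le C\epsilon^{-2}\sqrt t\;\eta_N\,m_p(\gamma_N(0)).
\]
\end{prop}

{\it Proof.} Write $m=m_p(\gamma_N(0))$ and $\Delta_r(s,s')=D_r(\gamma_N(s'),P_{s'-s}\gamma_N(s))$ for $s\le s'$.

1) We first bound a time average. Let $\ell^2\le\epsilon$. At each time $s$ apply Proposition \ref{energy} with $\alpha=\gamma_N(s)$, $\beta=P_s\gamma_N(0)$, $(\tilde\mu,\tilde\sigma)=(\mu_N,\sigma_N)$ and $\delta=\eta_N$. Markov's inequality gives $|G(x)|\le(m_p(\alpha)+m_p(\beta))\jb x^{-p}$. Since $p>1$ and the initial positions are deterministic, $\ev\|G\|^2$ is locally bounded in time. By (\ref{spde}) and (\ref{weak}),
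\[
dv=\Gamma\,ds-\frac1N\sum_i\sigma_N(F_{\gamma_N(s)}(X_i))\,\zeta(\cdot-X_i)\,dB_i,\qquad v(0)=0,
\]
so (\ref{ito}) applies to $z=\psi v$. As $\zeta^2\le\zeta/\ell$, the It\^o correction is at most
\[
\frac{2K}{N^2}\sum_i\|\zeta(\cdot-X_i)\|^2\le\frac{C}{N\ell}\,m_p(\gamma_N(s)).
\]
Using (\ref{en}) and (\ref{mom}), we obtain for $s\le\ell^2$
\[
\ev\|v(s)\|^2+\frac\epsilon{\ell^2}\int_0^s\ev\|G\|^2\le\frac C{\ell^2}\int_0^s\ev\|v\|^2+\frac{C\ell\eta_Nm}\epsilon .
\]
By Gronwall's lemma the left-hand side is at most $C\ell\eta_Nm/\epsilon$. Since $p>2r+1$, the Cauchy--Schwarz inequality gives $D_r(\alpha,\beta)\le C\|G\|$. Therefore
\begin{equation}\label{avg}
\frac1{\ell^2}\int_0^{\ell^2}\ev\big[\Delta_r(0,s)^2\big]\,ds\le C\epsilon^{-2}\ell\,\eta_Nm .
\end{equation}

2) We now pass to the fixed time $t$. Let $t_0=0$, and for $j\ge1$ let $t_j$ be uniformly distributed on $[t(1-2^{1-j}),t(1-2^{-j})]$. We take these times independent of each other and of the particles. Put $\ell_j^2=\min(t,3t2^{-j})$. Given $t_{j-1}$, the increment $t_j-t_{j-1}$ takes values in $[0,\ell_j^2]$ and has a density bounded by $2^j/t\le3/\ell_j^2$. The Markov property at $t_{j-1}$, (\ref{avg}) and (\ref{mom}) therefore give
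\begin{equation}\label{step}
\ev\big[\Delta_r(t_{j-1},t_j)^2\big]\le C\epsilon^{-2}\sqrt t\;2^{-j/2}\eta_Nm .
\end{equation}
Let $\nu_j=P_{t-t_j}\gamma_N(t_j)$, so that $\nu_0=P_t\gamma_N(0)$. By Proposition \ref{pde}(b), $D_r(\nu_j,\nu_{j-1})\le C\Delta_r(t_{j-1},t_j)$, and $\nu_j\to\gamma_N(t)$ weakly. Lower semicontinuity gives
\[
\Delta_r(0,t)\le C\sum_{j\ge1}\Delta_r(t_{j-1},t_j).
\]
Minkowski's inequality and (\ref{step}) finish the proof. \ep

{\it Proof of Theorem \ref{T2}.} 1) We prove (a). Let $\Delta=\Delta_0$. Since $P_t$ contracts $\W$,
\[
\W(\gamma_N(t),P_t\lambda)\le\W(\gamma_N(0),\lambda)+\Delta(0,t),\qquad\Delta(s,s'')\le\Delta(s,s')+\Delta(s',s'')
\]
for $s\le s'\le s''$. Fix $s\le T$. For $j\ge0$ divide $[s,s+\epsilon]$ into $2^j$ intervals of length $h=\epsilon2^{-j}$, and let $\Delta^{i,j}$ be the value of $\Delta$ on the $i$-th of them. Binary expansion and lower semicontinuity give
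\[
\sup_{s\le t\le s+\epsilon}\Delta(s,t)\le\sum_{j\ge0}\max_i\Delta^{i,j}.
\]
Condition $\Delta^{i,j}$ on the configuration at the left end of its interval. By Proposition \ref{short} the conditional mean is at most $C\epsilon^{-1}h^{1/4}\eta_N^{1/2}\sup_{t\le T+1}m_p(\gamma_N(t))^{1/2}$. By Proposition \ref{coup}(c) the deviation from this mean has fourth moment at most $Ch^2/N^2$. With (\ref{mom}) we get
\[
\ev\max_i\Delta^{i,j}\le C\epsilon^{-1}h^{1/4}(\eta_NM)^{1/2}+C\big(2^jh^2N^{-2}\big)^{1/4}\le C\epsilon^{-3/4}2^{-j/4}(\eta_NM)^{1/2}.
\]
Summing over $j$, and over at most $(T+1)/\epsilon$ intervals of length $\epsilon$ covering $[0,T]$, proves (a).

2) For (b), add $2\epsilon$ to both $\sigma^2$ and $\sigma_N^2$, where $\epsilon\in(0,1]$. This leaves $\eta_N$ unchanged and puts the limiting pair in $\A(\epsilon,K+1)$. By (\ref{cont}) and Proposition \ref{coup}(b), it changes the quantity to be estimated by at most $4\sqrt{2T\epsilon}$. Now apply (a) with $\epsilon=\min(1,\eta_N^{2/9})$, noting that $\eta_N\le1+3K$.

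3) For (c) we compare with independent particles through uniform order statistics, as in \cite{ks}, but we couple the two systems rank by rank. Let $(\tilde\mu,\tilde\sigma)$ be a smooth elliptic pair uniformly close to $(\mu,\sigma)$, let $\tilde\lambda$ be a mollification of $\lambda$, and let $w(t,\cdot)=F_{\tilde P_t\tilde\lambda}$. Take $N$ independent diffusions with coefficients $\tilde\mu(w),\tilde\sigma(w)$ and initial law $\tilde\lambda$. Denote their empirical measure by $\tilde\gamma$ and their order statistics by $\tilde Y$. By step 2 in the proof of Proposition \ref{pde}, each of them has law $\tilde P_t\tilde\lambda$ at time $t$. The moment assumption on $\lambda$ then gives, for $t\le T$,
\begin{equation}\label{samp}
\ev\,\W(\tilde\gamma(t),\tilde P_t\tilde\lambda)\le N^{-1/2}\int\sqrt{w(1-w)}\,dx\le CN^{-1/2},
\end{equation}
with $C$ independent of the approximation.

The process $\tilde Y$ satisfies (\ref{ord}) with coefficients $\tilde\mu(U_k),\tilde\sigma(U_k)$, where $U_k=w(t,\tilde Y_k(t))$ is distributed as the $k$-th order statistic of $N$ uniform variables. Let $\hat Y$ be the ordered system (\ref{pas}) driven by the same $W$ and started at $\tilde Y(0)$. It\^o's formula, (\ref{mon}) and Gronwall's lemma give $\ev|\hat Y(t)-\tilde Y(t)|_2^2\le C\,e(\tilde\mu,\tilde\sigma)$, where
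\[
e(\tilde\mu,\tilde\sigma)=\frac1N\sum_k\ev\Big[\big(\mu(\tfrac kN)-\tilde\mu(U_k)\big)^2+\big(\sigma(\tfrac kN)-\tilde\sigma(U_k)\big)^2\Big].
\]
Together with Proposition \ref{coup}(a) and (\ref{samp}) at times $0$ and $t$, this yields
\[
\ev\,\W(\gamma_N(t),\tilde P_t\tilde\lambda)\le\ev\,\W(\gamma_N(0),\tilde\lambda)+CN^{-1/2}+C\,e(\tilde\mu,\tilde\sigma)^{1/2}.
\]
By Proposition \ref{pde}(b) and (\ref{cont}) we may pass to the limit and remove the tildes. Finally, $|x^\theta-y^\theta|\le y^{\theta-1}|x-y|$ and $\ev(U_k-k/N)^2\le2k/N^2$, so that
\[
e(\mu,\sigma)\le\frac C{N^2}\sum_k(k/N)^{2\theta-1}\le\frac CN .
\]
This proves (c). \ep

\section{Proof of Theorem 1.3}

The assumptions of Theorem \ref{T3} are in force throughout this section. Constants may depend on $\epsilon,K,\kappa$ and on the exponents $p,r$, but not on $N$ or on time. Subtracting $\Theta(1)$ from $\mu$ and $\mu_N$ changes neither $\eta_N$ nor the centered measures. So, after doubling $K$, we may assume that $\Theta(1)=0$. A cutoff argument extends (\ref{mcv}) to $f(x)=x$ and $f(x)=x^2$ when the corresponding initial moment is finite. In particular, $P_t$ now preserves the mean.

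The confining effect of (\ref{S1}) is expressed by the following inequality. Let $p\ge1$ and $\chi(x)=\mathrm{sgn}(x)|x|^p$. Let $\alpha$ have mean zero, a finite $p$-th moment and a median $x_0$. Then
\begin{equation}\label{conf}
\int_0^1\mu\,\chi(q_\alpha)\,du=-\int\Theta(F_\alpha)\chi'\,dx\le-\kappa\,(\alpha,|\chi-\chi(x_0)|)\le-\kappa2^{1-2p}(\alpha,|x|^p).
\end{equation}
The first two steps are Fubini's Theorem and (\ref{S1}). The last one uses $|\chi(x)-\chi(x_0)|\ge2^{1-p}|x-x_0|^p$ and $|x_0|\le(\alpha,|x-x_0|)$. If $\alpha$ is an empirical measure of $N$ points, the same argument gives (\ref{conf}) with $\mu_N-\Theta_N(1)$ in place of $\mu$.

\begin{prop}\label{moments}
Let $p\ge2$. If the initial gaps have their invariant distribution, then $\ev\, m_p(\gamma_N(0)^\circ)\le C$. For arbitrary initial positions, $\sup_{t\ge0}\ev\, m_p(\gamma_N(t)^\circ)\le C\,\ev\, m_p(\gamma_N(0)^\circ)$.
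\end{prop}

{\it Proof.} The quadratic variation of each centered particle $X_i-\frac1N\sum_jX_j$ grows at a rate of at most $2K$. Let $V=(\gamma_N^\circ,|x|^p)$. By It\^o's formula and (\ref{conf}), the drift of the non-negative process $(\gamma_N^\circ,|x|^{p+1})/(p+1)$ is at most
\[
-\kappa2^{1-2p}V+Kp\,(\gamma_N^\circ,|x|^{p-1})\le C-\kappa2^{-2p}V .
\]
Hence $\limsup_{t\to\infty}t^{-1}\int_0^t\ev V\,ds\le C$ for every deterministic initial configuration. The same bound holds for $\min(V,L)$. We integrate it against the invariant distribution, using Fatou's lemma for bounded functions, and let $L\to\infty$. This gives the first claim.

For the second claim, drive the given system $Y$ and a system $\tilde Y$ with stationary gaps by the same $W$, both centered at time $0$. Their means agree at all times. By Proposition \ref{coup}(a) the centered configurations satisfy $|Y(t)^\circ|_p\le|\tilde Y(t)^\circ|_p+|Y(0)^\circ|_p+|\tilde Y(0)^\circ|_p$, and the first claim applies to $\tilde Y$. \ep

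Next we show that the equation forgets perturbations of mean zero. The test function in step 3 adds a concave function of the distance to a Lyapunov function, as in \cite{egz}.

\begin{prop}\label{decay}
The measure $\lambda^\infty$ has moments of all orders, and $P_t\lambda^\infty=\lambda^\infty$. If $\alpha,\beta$ have mean zero and finite second moments, then for all $r\ge1$ and $t\ge0$
\[
\W(P_t\alpha,P_t\beta)\le C\Big(\frac{m_2(\alpha)+m_2(\beta)}{1+t}\Big)^rD_r(\alpha,\beta).
\]
\end{prop}

{\it Proof.} 1) By (\ref{S1}), the function $q=q_{\lambda^\infty}$ is locally Lipschitz on $(0,1)$ and grows at most logarithmically at the endpoints. So all moments are finite. Moreover, $\mu f'(q)+\frac12\sigma^2f''(q)=(\Theta f'(q))'$ has integral zero over $(0,1)$. Hence the constant path $\lambda^\infty$ satisfies (\ref{mcv}).

Put $t_0=m_2(\alpha)+m_2(\beta)\ge2$. By (\ref{mcv}) with $f(x)=x^2$ and (\ref{conf}) with $p=1$,
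\[
\kappa\int_0^{t_0}(P_s\alpha,|x|)\,ds\le m_2(\alpha)+2Kt_0\le(1+2K)t_0 .
\]
So $(P_s\alpha,|x|)\le(1+2K)/\kappa$ for some $s\le t_0$. The function $s\mapsto\W(P_s\alpha,\lambda^\infty)$ is non-increasing, and the same argument applies to $\beta$. It follows that, with $C_0=C_0(K,\kappa)$,
\begin{equation}\label{loc}
(P_s\alpha,|x|)\le C_0,\qquad(P_s\beta,|x|)\le C_0\qquad\text{for all }s\ge t_0 .
\end{equation}

2) For $t\le2t_0$ the claim follows from the contraction property, so fix $t>2t_0$. Approximate $P_s\alpha$ and $P_s\beta$ as in Proposition \ref{pde}(a), mollifying $\alpha$ and $\beta$ with the same kernel. By (\ref{S2}) we can choose $\mu^n\ge\kappa$ on $[0,\frac\kappa2]$ and $\mu^n\le-\kappa$ on $[1-\frac\kappa2,1]$. Let $R=1+4C_0/\kappa$. By (\ref{loc}), for large $n$ both approximations give mass at most $\kappa/2$ to $\{|x|\ge R\}$ at all times in $[t_0,t]$.

Fix such an $n$, and let $G$ be the difference of the two distribution functions. Then $\int G(0,x)\,dx=0$, because the initial means agree. The function $G$ has the representation (\ref{rep}), (\ref{ab}), and
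\begin{equation}\label{inward}
\mathrm{sgn}(x)\,b(s,x)\le-\kappa\qquad\text{for }|x|\ge R,\ s\in[t_0,t].
\end{equation}

3) Let $Z^x$ and $Z^y$ be independent, and let $\tau$ be their first meeting time in $[t_0,\infty)$. We claim that
\begin{equation}\label{meet}
\pp(\tau>t)\le C(t_0/t)^r\big(\jb x^r+\jb y^r\big).
\end{equation}
Choose an even convex $\phi\in C^2(\rr)$ which vanishes on $[-R,R]$, satisfies $\phi''\le\kappa/(4K)$ and has slope $1$ on $[R_1,\infty)$, where $R_1=R_1(K,\kappa)$. By (\ref{inward}), at times in $[t_0,t]$ we have $a\phi''+b\phi'\le\kappa/4$ everywhere, and $a\phi''+b\phi'\le-\kappa$ outside $[-R_1,R_1]$. Define a concave $g\in C^2([0,\infty))$ by
\[
g(0)=0,\qquad g'=\frac\kappa{4K}h^2,\qquad h(z)=\big(e^{K(2R_1+1-z)/\epsilon}-1\big)^+ .
\]
Then $2\epsilon g''+2Kg'=-\kappa h(h+1)+\frac\kappa2h^2\le-\kappa h$, and $h\ge1$ on $[0,2R_1]$.

Consider the non-negative Lipschitz function $\Psi(z,z')=\phi(z)+\phi(z')+g(|z-z'|)$. On $[t_0,\min(\tau,t)]$ the drift of $\Psi(Z^x,Z^y)$ is at most $\frac\kappa4+\frac\kappa4-\kappa$ if both processes are in $[-R_1,R_1]$, and at most $\frac\kappa4-\kappa$ otherwise. So it is at most $-\kappa/2$. Since $t-t_0\ge t/2$, on the event $\{\tau>t\}$ we get
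\[
\frac{\kappa t}4\le\Psi(Z^x(t_0),Z^y(t_0))+S,
\]
where $S$ is a martingale increment with quadratic variation at most $Ct$. The first summand has $r$-th moment at most $C(|x|+|y|+t_0)^r$, and $\ev|S|^{2r}\le Ct^r$. Markov's inequality gives (\ref{meet}).

4) By the strong Markov property, the laws of $Z^x(t)$ and $Z^y(t)$ differ by at most $2\pp(\tau>t)$ in total variation norm. The positive and negative parts $G^\pm$ of $G(0,\cdot)$ have the same integral $I$, and we may assume $I>0$. Thus (\ref{rep}) and (\ref{meet}) give
\[
\int|G(t,x)|\,dx\le\frac CI\Big(\frac{t_0}t\Big)^r\iint G^+(x)G^-(y)\big(\jb x^r+\jb y^r\big)\,dx\,dy\le C\Big(\frac{t_0}t\Big)^rD_r(\alpha,\beta).
\]
We let $n\to\infty$ and use lower semicontinuity. \ep

{\it Proof of Theorem \ref{T3}.} 1) Let $r=p/4$, so that $r>1$ and $p>2r+1$. Let $M=\ev\, m_p(\gamma_N(0)^\circ)$, which we may assume to be finite. Fix $t>0$, put $n=\lceil t/\epsilon\rceil$, $s_0=0$ and $s_j=t-(n-j)\epsilon$ for $1\le j\le n$, and define
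\[
\alpha_j=\gamma_N(s_j)^\circ,\qquad\beta_j=P_{s_j-s_{j-1}}\alpha_{j-1}.
\]
All these measures have mean zero. By the triangle inequality and Proposition \ref{decay},
\begin{equation}\label{tel}
\W(\gamma_N(t)^\circ,P_t\gamma_N(0)^\circ)\le C\sum_{j=1}^n\frac{(m_2(\alpha_j)+m_2(\beta_j))^r}{(1+(n-j)\epsilon)^r}\,D_r(\alpha_j,\beta_j).
\end{equation}
Jensen's inequality and Propositions \ref{moments} and \ref{pde}(b) give
\begin{equation}\label{m2}
\ev\big[(m_2(\alpha_j)+m_2(\beta_j))^{2r}\big]\le C\,\ev\big[m_p(\alpha_j)+m_p(\alpha_{j-1})\big]\le CM .
\end{equation}

2) Let $\hat\alpha_j$ be $\gamma_N(s_j)$ translated by minus the mean of $\gamma_N(s_{j-1})$. The dynamics is translation invariant and Markov. So Propositions \ref{short} and \ref{moments} give $\ev[D_r(\hat\alpha_j,\beta_j)^2]\le C\eta_NM$.

The measure $\hat\alpha_j$ is the translate of $\alpha_j$ by the increment $A$ of the empirical mean over $[s_{j-1},s_j]$. Hence $D_r(\alpha_j,\hat\alpha_j)\le C|A|\jb A^rm_r(\alpha_j)$. The variable $A$ is Gaussian with variance at most $2K/N$, and $|\ev A|\le|\Theta_N(1)|\le\eta_N$. By the Cauchy--Schwarz inequality,
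\[
\ev\big[D_r(\alpha_j,\hat\alpha_j)^2\big]\le C\,\ev\big[A^4\jb A^{4r}\big]^{1/2}\,\ev\big[m_p(\alpha_j)\big]^{1/2}\le C\eta_NM .
\]
Therefore $\ev[D_r(\alpha_j,\beta_j)^2]\le C\eta_NM$. We insert this and (\ref{m2}) into (\ref{tel}), again using the Cauchy--Schwarz inequality. Since $r>1$, the sum is bounded uniformly in $n$, and
\begin{equation}\label{unif}
\sup_{t\ge0}\ev\,\W(\gamma_N(t)^\circ,P_t\gamma_N(0)^\circ)\le C\eta_N^{1/2}M .
\end{equation}
Part (a) follows, because $(P_t\lambda)^\circ=P_t(\lambda^\circ)$ and $P_t$ contracts $\W$.

3) If the gaps are stationary, the law of $\gamma_N(t)^\circ$ does not depend on $t$. Take $p=8$. Then $M\le C$ by Proposition \ref{moments}, and (\ref{unif}) gives for every $t$
\[
\ev\,\W\big(\gamma_N(0)^\circ,(\lambda^\infty)^\circ\big)\le C\eta_N^{1/2}+\ev\,\W\big(P_t\gamma_N(0)^\circ,(\lambda^\infty)^\circ\big).
\]
The last distance tends to zero as $t\to\infty$ by Proposition \ref{decay}, and it is dominated by its value at $t=0$. Dominated convergence proves (b). \ep

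\end{document}
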